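\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bone}{\mathbf{1}}

\begin{document}

\title[Exact Conditions for Convergence of Infinite Color Urns]{Necessary and Sufficient Conditions for the Convergence of Infinite Color P\'olya Urn Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study balanced P\'olya urns with colors in a Polish space and an arbitrary replacement kernel. We extend the marginal representation of Bandyopadhyay and Thacker from the expected to the random configuration, with an error of optimal order that is uniform over all kernels. We then replace the hypotheses of their limit theorem by a necessary and sufficient condition, and identify the limit, which may be random. Our main result concerns total variation. A bound on the information that the associated Markov chain keeps about its past is necessary and sufficient for the urn to be asymptotic to its mean times a random quasi-bounded harmonic function, and the convergence is then almost sure. In particular, every urn that approaches its mean in total variation in probability does so almost surely.
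\end{abstract}

\maketitle

\section{Introduction}

Urn schemes with infinitely many colors go back to Blackwell and MacQueen \cite{BM}. The general balanced scheme is due to Bandyopadhyay and Thacker \cite{BT} and, independently, to Mailler and Marckert \cite{MM}. In \cite{BT} the drawn colors are represented as a branching Markov chain on the random recursive tree, and the expected configuration as the law of the \emph{associated Markov chain} at an independent time of order $\log n$. The limit theorem obtained there \cite[Theorem 3.2]{BT} says that the rescaled urn converges weakly, in probability. It needs assumption (A), that the chain has a scaling limit which is the same for all starting distributions, and it needs regular centering and scaling functions. In \cite{MM} the regularity is relaxed, but (A) is kept.

Almost sure convergence has been proved for particular classes of kernels. For random walks it is known under exponential moments \cite{MM}, under second moments \cite{Ja}, and in the stable case \cite{BR}. For ergodic chains it is known under uniform ergodicity \cite{BJT}, under Lyapunov conditions \cite{MV}, and under spectral conditions \cite{JMV}. All these are sufficient conditions for convergence to a deterministic limit.

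Here we assume nothing about the kernel, and we prove three results.
\begin{enumerate}
\item The \emph{random} configuration is, up to an error of the optimal order $(\log n)^{-1/2}$ on each bounded test function, the law at an independent time of a path drawn from one random measure (Theorem \ref{Thm:Rep}).
\item A rescaled urn converges in probability if and only if the rescaled law of the chain at that time converges in measure, as a function of the starting color (Theorem \ref{Thm:Weak}).
\item The urn is asymptotic in total variation to its mean times a random quasi-bounded harmonic function if and only if the chain satisfies an explicit information bound. This convergence holds almost surely whenever it holds in probability (Theorem \ref{Thm:Strong}).
\end{enumerate}
The third is the main result. Under its condition every scaling limit in probability is an almost sure limit. The strong law conjectured in \cite[Section 4.1]{BT} and in \cite{BJT} is a special case.

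Several ideas come from earlier work. The limit of the random recursive tree as a random measure on its rays is described in \cite{EGW, GM}. Random limits on the boundary of a countable state space were constructed for branching Markov chains in \cite{CH, KW}. Deciding absolute continuity by following one line of descent is the method of \cite{KP, LPP}, and truncation of an information density is familiar from \cite{HV}. Our condition supplies no rate of convergence, so two further arguments are needed to reach an almost sure statement. One is a change of clock, which improves a tightness bound by a power of the logarithm. The other is a bracketing argument, as in the Glivenko--Cantelli theorem, with brackets that depend on the current state of the urn.

\subsection{Model}
Let $S$ be a Polish space, $R$ a Markov kernel on $S$, and $U_0$ a measure on $S$ of mass $t\in(0,\infty)$. (In \cite{BT}, $t=1$.) Given the past, the color $Z_n$ is drawn from the \emph{random configuration} $\mu_n$, where
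\[
\mu_n:=\frac{U_n}{n+t},\qquad U_{n+1}:=U_n+R(Z_n,\cdot).
\]
The \emph{expected configuration} $\pi_n:=\E\mu_n$ is the law of $Z_n$.

Let $(X_k)_{k\ge0}$ be the Markov chain with kernel $R$ and initial law $\pi_0$. We add a symbol $\Delta\notin S$ and put $X_{-1}:=\Delta$ and $R(\Delta,\cdot):=\pi_0$. Let $(I_j)_{j\ge1}$ be independent Bernoulli variables with means $1/(j+t)$, independent of $X$. Define the \emph{clock} $\tau_n$ and two consecutive positions of the chain by
\[
\tau_n:=I_1+\dots+I_n,\qquad V_n:=X_{\tau_n-1},\qquad Y_n:=X_{\tau_n}.
\]
Then $Y$ is a Markov chain whose kernel from time $k$ to time $n$ is
\[
Q_{k,n}:=\prod_{j=k+1}^n\Big(\mathrm{Id}+\frac{R-\mathrm{Id}}{j+t}\Big).
\]
By the urn recursion, the conditional mean of $\mu_n$ given the urn up to time $k$ is $\mu_kQ_{k,n}$. In particular $Y_n$ has law $\pi_n$. This is the Marginal Representation Theorem of \cite{BT}.

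\subsection{Notations}
\begin{itemize}
\item[(i)] $\mathbb P$ and $\E$ refer to the urn. $\bP$ and $\bE$ refer to $(X,I)$, realized as the coordinates of $\Omega:=S^{\{0,1,\dots\}}\times\{0,1\}^{\{1,2,\dots\}}$. We write $\bP_x$ when $X_0=x$, and $\LL$ for a law under $\bP$.
\item[(ii)] $\PP(S)$ is the set of probability measures on $S$, with the weak topology. All functions are measurable, and $\alpha f:=\int f\,d\alpha$.
\item[(iii)] For a signed measure, $\|\alpha\|:=\sup_{|f|\le1}|\alpha f|$, and $\|\alpha\|_{\mathcal A}$ is the same supremum over $\mathcal A$-measurable $f$. By reverse martingale convergence, $\|\alpha\|_{\mathcal A_n}\downarrow\|\alpha\|_{\mathcal A}$ whenever $\mathcal A_n\downarrow\mathcal A$.
\item[(iv)] ``Almost everywhere'' on $S$ refers to $\Gamma:=\sum_{k\ge0}2^{-k-1}\pi_0R^k$.
\item[(v)] A function $h$ on $S$ is \emph{harmonic} if $Rh=h$. A harmonic $H:S\to[0,\infty]$ is \emph{quasi-bounded} if it is an increasing limit of bounded non-negative harmonic functions.
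\end{itemize}

\subsection{Outline of the Paper}
Section \ref{Sec:Rep} proves the representation theorem. Section \ref{Sec:Weak} characterizes weak convergence, and Section \ref{Sec:Strong} convergence in total variation. Section \ref{Sec:App} gives applications.

\section{Representation of the Random Configuration}\label{Sec:Rep}

In this section $c$ and $C$ are positive constants that depend only on $t$.

\subsection{The Clock and the Tail $\sigma$-Algebra}
Put
\[
s_{k,n}:=\|\LL(\tau_n-\tau_k+1)-\LL(\tau_n-\tau_k)\|.
\]
A sum of independent Bernoulli variables is unimodal, so $s_{k,n}$ is twice the largest atom of $\tau_n-\tau_k$. Let $\sigma^2$ be the variance of this sum. The largest atom is at least $c/(1+\sigma)$ by Chebyshev's inequality. It is at most $C/\sigma$ by Fourier inversion and the bound $|1-p+pe^{iu}|\le e^{-p(1-p)(1-\cos u)}$. Hence $s_{2,n}\ge c/\sqrt{\log n}$ for $n\ge2$, and for integers $d\ge0$ and $0\le k\le\sqrt n$,
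\begin{equation}\label{Eq:Shift}
\|\LL(d+\tau_n-\tau_k)-\LL(\tau_n)\|\le(d+\bE\tau_k)\,s_{k,n}\le\frac{C(d+\bE\tau_k)}{\sqrt{\log n}}.
\end{equation}
In particular, for fixed $d$ and $k$,
\begin{equation}\label{Eq:Smooth}
\sup_{|f|\le1}\ \sup_{x\in S}\,|R^dQ_{k,n}f(x)-Q_{0,n}f(x)|\longrightarrow0\qquad(n\to\infty).
\end{equation}

The future after time $n$ is $\vartheta_n:=\big((X_{\tau_n+k})_{k\ge0},(I_j)_{j>n}\big)$. The $\sigma$-algebras $\TT_n:=\sigma(\vartheta_n)$ on $\Omega$ are countably generated and decreasing. Put $\TT:=\bigcap_n\TT_n$. The next lemma is a form of the classical zero--two law \cite{De}.

\begin{lemma}\label{Lem:Tail}
Let $\varphi$ be bounded and $\TT$-measurable, and let $h(x):=\bE_x\varphi$. Then $h$ is harmonic, and $\bE[\varphi\mid Y_n]=h(Y_n)$ for every $n$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_n\circ\vartheta_n$. The function $\varphi_n$ is unique, since $\vartheta_n$ is onto. Let $h_n(y):=\bE_y\,\varphi_n(X,(I_j)_{j>n})$. The Markov property gives $\bE[\varphi\mid Y_n]=h_n(Y_n)$, and $h_k=Q_{k,n}h_n$ everywhere for $k\le n$. So $h_0-h_k=(Q_{0,n}-Q_{k,n})h_n$, which tends to $0$ as $n\to\infty$ by \eqref{Eq:Smooth}. Thus $h_k=h$ for all $k$. Finally $h=Q_{0,1}h$ gives $Rh=h$.
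\end{proof}

\subsection{A Martingale of Path Laws}
We realize the urn through the Grand Representation Theorem of \cite{BT}, with a weighted root as in \cite{Ja}. The root $0$ has weight $w_0=t$ and color $W_0=\Delta$. Vertex $k\ge1$ has weight $w_k=1$. It chooses a parent $v<k$ with probability proportional to $w_v$, and then a color $W_k$ with law $R(W_v,\cdot)$. Setting $Z_{k-1}=W_k$ gives the urn, since then $U_n=\sum_{v\le n}w_vR(W_v,\cdot)$. Let $\FF_n$ be generated by the colored tree on $\{0,\dots,n\}$.

Let $v\le n$ have ancestral line $0=v_0<v_1<\dots<v_d=v$. Define a law $\bP^{v,n}$ on $\Omega$ as follows. For $j\le n$, $I_j=1$ exactly when $j\in\{v_1,\dots,v_d\}$. For $1\le i\le d$, $X_{i-1}=W_{v_i}$. The chain then continues from $X_{d-1}=W_v$ with kernel $R$, and $(I_j)_{j>n}$ is independent of it and has its usual law. Put
\[
\M_n:=\frac1{n+t}\sum_{v=0}^nw_v\bP^{v,n},\qquad \xi_k:=\bP^{k,k}.
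\]
Then $\M_0=\bP$. Under $\M_n$ the variable $Y_n$ has law $\mu_n$, and $V_k\in\{W_0,\dots,W_k\}$ for $k\le n$.

\begin{lemma}\label{Lem:Mart}
For $k\ge1$,
\begin{equation}\label{Eq:Incr}
\M_k-\M_{k-1}=\frac{\xi_k-\E[\xi_k\mid\FF_{k-1}]}{k+t}.
\end{equation}
So $(\M_k)$ is a martingale with mean $\bP$, and for $a\le b$ and bounded $F$ on $\Omega$,
\begin{equation}\label{Eq:Var}
\E\big[(\M_bF-\M_aF)^2\mid\FF_a\big]\le\sum_{k=a+1}^b\frac{\E[(\xi_kF)^2\mid\FF_a]}{(k+t)^2}\le\frac{\sup|F|^2}{a+t}.
\end{equation}
\end{lemma}

\begin{proof}
For $v<k$, splitting according to the value of $I_k$ gives
\[
\bP^{v,k-1}=\frac{k-1+t}{k+t}\,\bP^{v,k}+\frac1{k+t}\,\E[\xi_k\mid\FF_{k-1},\ v\text{ is the parent of }k].
\]
Multiply by $w_v/(k-1+t)$ and sum over $v<k$ to get \eqref{Eq:Incr}. Orthogonality of martingale increments gives \eqref{Eq:Var}.
\end{proof}

Consider the laws of $X$ under $\M_n$, and identify the path space with a Borel subset of $[0,1]$. By martingale convergence for countably many continuous functions, these laws converge weakly a.s.\ to a random probability $\M$ on $[0,1]$. A monotone class argument gives $\E[\M F\mid\FF_n]=\M_nF$ for every bounded function $F$ of $X$. Thus $\M$ is carried by the path space, its mean is $\LL(X)$, and
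\begin{equation}\label{Eq:M}
\M_nF\longrightarrow\M F\quad\text{a.s.\ and in }L^2
\end{equation}
for every such $F$. One may think of $\M$ as the law, given the whole tree, of the colors along the ancestral line of a typical late vertex.

\subsection{Quenched Representation Theorem}
Let $\hat\mu_n$ be the law of $X_{\tau_n}$ when $X$ has law $\M$ and the clock is independent of it:
\[
\hat\mu_n:=\sum_k\bP(\tau_n=k)\,\M(X_k\in\cdot).
\]

\begin{theorem}\label{Thm:Rep}
For every $S$, $R$ and $\pi_0$ we have $\E\hat\mu_n=\E\mu_n$, and
\begin{equation}\label{Eq:Rep}
\sup_{|f|\le1}\E\big(\mu_nf-\hat\mu_nf\big)^2\le\frac C{\log n},\qquad n\ge2.
\end{equation}
For $S=\Z$, $\pi_0=\delta_0$ and $R(x,\cdot)=\delta_{x+1}$, the left side is at least $c/\log n$.
\end{theorem}

\begin{proof}
The means agree because $\E\M=\LL(X)$. Put $\bar F:=\sum_k\bP(\tau_n=k)f(X_k)$ and $F:=f(Y_n)-\bar F$. Then $\M_0F=0$, and
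\[
\mu_nf-\hat\mu_nf=\M_nF+(\M_n\bar F-\M\bar F).
\]
The last term has second moment at most $1/(n+t)$, by \eqref{Eq:Var} and \eqref{Eq:M}.

Let $d_k$ be the depth of vertex $k$. Given $\FF_{k-1}$, the depth of its parent has the law of $\tau_{k-1}$ under $\M_{k-1}$. So $d_k$ has law $\LL(1+\tau_{k-1})$, and $\E d_k^2\le C\log^2(k+1)$. Under $\xi_k$ we have $\tau_k=d_k$, while $\tau_n-\tau_k$ has its usual law and is independent of $X$. By \eqref{Eq:Shift}, $|\xi_kF|\le C(d_k+\bE\tau_k)/\sqrt{\log n}$ for $k\le\sqrt n$. Now \eqref{Eq:Var} gives
\[
\E(\M_nF)^2\le\frac C{\log n}\sum_{k\ge1}\frac{\log^2(k+1)}{k^2}+\sum_{k>\sqrt n}\frac4{k^2},
\]
which proves \eqref{Eq:Rep}.

In the example $X$ is deterministic, so $\hat\mu_n=\pi_n$. The variance of $\mu_nf$ is at least that of $\E[\mu_nf\mid\FF_2]=\mu_2Q_{2,n}f$. Here $W_1=0$, and $W_2$ takes each of the values $0$ and $1$ with positive probability. So the last variance equals $c\,(Q_{2,n}f(1)-Q_{2,n}f(2))^2$, whose supremum over $|f|\le1$ is $c\,s_{2,n}^2$.
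\end{proof}

\section{Weak Asymptotics of the Urn Configuration}\label{Sec:Weak}

Let $S'$ be a Polish space and let $\Theta_n:S\to S'$ be any measurable maps. The case treated in \cite{BT} is $\Theta_n(x)=(x-a(\log n)\mathbf v)/b(\log n)$. Put
\[
\mu_n^{\mathrm{cs}}:=\mu_n\circ\Theta_n^{-1},\qquad\lambda_n(x):=\bP_x\big(\Theta_n(X_{\tau_n})\in\cdot\,\big).
\]

\begin{theorem}\label{Thm:Weak}
The sequence $\mu_n^{\mathrm{cs}}$ converges in probability in $\PP(S')$ if and only if the maps $\lambda_n:S\to\PP(S')$ converge in $\Gamma$-measure. If $\Xi$ and $\lambda$ are the two limits, then for every bounded continuous $g$,
\begin{equation}\label{Eq:Limit}
\Xi g=\M\Big(\lim_{k\to\infty}\lambda(X_k)g\Big)\quad\text{a.s.}
\end{equation}
The limit $\Xi$ is deterministic if and only if $\lambda$ is constant a.e., and then $\Xi$ equals this constant.
\end{theorem}

\noindent{\bf Remark:}
Under the hypotheses of \cite[Theorem 3.2]{BT}, or of its extension in \cite{MM}, $\lambda_n(x)$ has the same limit for every $x$. This is seen by conditioning on the clock and using the central limit theorem for $\tau_n$. So Theorem \ref{Thm:Weak} contains both results.

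\begin{proof}
Random probability measures $\zeta_n$ on a Polish space converge in probability to some random probability measure if and only if $\zeta_ng$ converges in probability for every bounded continuous $g$; see \cite{BPR}. We use this both for the urn and on the probability space $(S,\Gamma)$.

Fix such a $g$ with $|g|\le1$. Put $f_n:=g\circ\Theta_n$ and $h_n:=Q_{0,n}f_n=\lambda_n(\cdot)g$. We must show that $\mu_nf_n$ converges in $L^1$ if and only if $h_n$ converges in $L^1(\Gamma)$. By \eqref{Eq:Smooth}, for fixed $m$,
\begin{equation}\label{Eq:Pred}
\E[\mu_nf_n\mid\FF_m]=\mu_mh_n+o(1),\qquad Rh_n=h_n+o(1),
\end{equation}
where both errors tend to $0$ uniformly.

Suppose that $\mu_nf_n$ converges in $L^1$. Then so does $\mu_mh_n$, for each $m$. Hence so does $U_{m+1}h_n-U_mh_n=Rh_n(Z_m)=h_n(Z_m)+o(1)$. Thus $h_n$ is Cauchy in $L^1(\pi_m)$ for each $m$. Since $\pi_m\ge\bP(\tau_m=m)\,\pi_0R^m$ and $|h_n|\le1$, it is Cauchy in $L^1(\Gamma)$.

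Conversely, suppose that $h_n\to h$ in $L^1(\Gamma)$, with $|h|\le1$. Since $\Gamma R\le2\Gamma$, \eqref{Eq:Pred} gives $Rh=h$ a.e. So $h(X_k)$ is a bounded martingale when $X_0$ has law $\Gamma$, and $F:=\limsup_kh(X_k)$ satisfies $\bE_xF=h(x)$ a.e. As $F$ is shift invariant, $\M_mF=\mu_mh$ a.s. Also $\E|\mu_m(h_n-h)|\le\pi_m|h_n-h|\to0$. Applying \eqref{Eq:Var} to $f_n(Y_n)$ and using \eqref{Eq:Pred}, we get
\[
\limsup_{n\to\infty}\E|\mu_nf_n-\M_mF|\le(m+t)^{-1/2}.
\]
By \eqref{Eq:M}, $\mu_nf_n\to\M F$ in $L^1$. This proves the equivalence and \eqref{Eq:Limit}.

If $h$ is constant a.e., then $\M F$ equals this constant. If $\M F$ is a constant $\kappa$, then $\mu_mh=\E[\M F\mid\FF_m]=\kappa$ for all $m$. Then $h(Z_m)=U_{m+1}h-U_mh=\kappa$ a.s.\ for all $m$, so $h=\kappa$ a.e. Letting $g$ run through a countable determining class finishes the proof.
\end{proof}

\begin{cor}
Suppose that every bounded harmonic function is constant. Then $\mu_n^{\mathrm{cs}}$ converges in probability if and only if $\Theta_n(Z_n)$ converges in law, and the limits agree.
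\end{cor}

\begin{proof}
Necessity follows by taking expectations. By Lemma \ref{Lem:Tail}, $\bP_x=\bP$ on $\TT$ for every $x$. So $\|Q_{0,n}(x,\cdot)-\pi_n\|\le\|\bP_x-\bP\|_{\TT_n}\to0$, and Theorem \ref{Thm:Weak} gives sufficiency.
\end{proof}

\section{Strong Asymptotics of the Urn Configuration}\label{Sec:Strong}

\subsection{Total Variation Theorem}
Let $k\le n$. Given $V_k=x$, the variable $Y_n$ has law $RQ_{k,n}(x,\cdot)$. Its unconditional law is $\pi_n$. Let
\[
\ell_{k,n}(x,y):=\frac{d\,RQ_{k,n}(x,\cdot)}{d\pi_n}(y)\in[0,\infty],\qquad x\in S\cup\{\Delta\},
\]
with the value $\infty$ on the singular part. To be precise, $\ell_{k,n}=g/(1-g)$, where $g$ is a jointly measurable density of $RQ_{k,n}(x,\cdot)$ with respect to $RQ_{k,n}(x,\cdot)+\pi_n$. Put
\[
L_{k,n}:=\ell_{k,n}(V_k,Y_n),\qquad L_n^*:=\max_{0\le k\le n}\frac{L_{k,n}}{k+1}.
\]
Our condition involves the associated chain only:
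\begin{itemize}
\item[{\bf (I)}]\quad $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\bP(L_n^*>K)=0$.
\end{itemize}
Here $\log L_{k,n}$ is the information density of the pair $(V_k,Y_n)$, and the chain reaches $V_k$ in about $\log k$ steps. So {\bf (I)} says that the chain retains at most one nat of information per step, up to an additive term that is bounded in probability.

\begin{theorem}\label{Thm:Strong}
For every $S$, $R$ and $U_0$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a random quasi-bounded harmonic function $H$ with $\pi_0H=1$ such that
\begin{equation}\label{Eq:TV}
\|\mu_n-H\pi_n\|\longrightarrow0
\end{equation}
almost surely. Here $H\pi_n$ is the measure $H(y)\,\pi_n(dy)$.
\item[(b)] For some such $H$, \eqref{Eq:TV} holds in probability.
\item[(c)] $\lim_{K\to\infty}\limsup_{n\to\infty}\E\|(\mu_n-K\pi_n)^+\|=0$.
\item[(d)] Condition {\bf (I)} holds.
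\end{itemize}
\end{theorem}

Clearly (a) implies (b). We prove the other implications in the next three subsections.

\subsection{Necessity of Condition (I)}

\begin{proof}[Proof that (b) implies (c)]
Let $H'\le H$ be bounded, non-negative and harmonic. For $K\ge\sup H'$ we have $\pi_n(H-K)^+\le\pi_n(H-H')=1-\pi_0H'$. Since $H$ is quasi-bounded,
\begin{equation}\label{Eq:UI}
\sup_n\pi_n(H-K)^+\longrightarrow0\qquad(K\to\infty).
\end{equation}
Now use $\|(\mu_n-K\pi_n)^+\|\le\|\mu_n-H\pi_n\|+\pi_n(H-K)^+$ and bounded convergence.
\end{proof}

\begin{proof}[Proof that (c) implies (d)]
The function
\begin{equation}\label{Eq:D}
D_{k,n}(y):=\frac1{k+t}\sum_{v\le k}w_v\,\ell_{k,n}(W_v,y)
\end{equation}
is the density, with respect to $\pi_n$, of the absolutely continuous part of $\E[\mu_n\mid\FF_k]=\mu_kQ_{k,n}$. Fix $n$ and $K$. Let $A_k$ be the $\FF_k$-measurable set of those $y$ for which $k$ is the first index with $D_{k,n}(y)>K^2$. Let $A:=\bigcup_{k\le n}A_k$. Then $K^2\,\E\pi_n(A_k)\le\E\mu_n(A_k)$, and summing over $k$ gives $\E\pi_n(A)\le K^{-2}$.

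Put $c:=\min(t,1/t)$. Under $\M_n$, $V_k$ is one of $W_0,\dots,W_k$, so $D_{k,n}(Y_n)\ge cL_{k,n}/(k+1)$. Therefore
\[
\bP(cL_n^*>K^2)=\E\,\M_n(cL_n^*>K^2)\le\E\mu_n(A)\le K^{-1}+\E\|(\mu_n-K\pi_n)^+\|.\qedhere
\]
\end{proof}

\subsection{Two Lemmas}
Given $V_k$ and $Y_n$, where $k\le n$, the law of $\vartheta_n$ depends only on $Y_n$. So for all $x$, all $B\in\TT_n$ and all $\theta<\infty$,
\begin{align}
\bP\big(B,\ \ell_{k,n}(x,Y_n)\le\theta\mid V_k=x\big)&\le\theta\,\bP(B),\label{Eq:L1}\\
\bE\big[\ell_{k,n}(x,Y_n)\bone_B\big]&\le\bP(B\mid V_k=x).\label{Eq:L2}
\end{align}
If $v\le j\le k$, then the conditional law of $\vartheta_k$ given $V_k$ is the same under $\bP^{v,j}$ as under $\bP$. Hence \eqref{Eq:L1} gives
\begin{equation}\label{Eq:Dom}
\bP^{v,j}(B,\ L_{k,n}\le\theta)\le\theta\,\bP(B),\qquad B\in\TT_n,\quad v\le j\le k\le n.
\end{equation}

\begin{lemma}\label{Lem:Noise}
Let $a\le b\le n$, and let $A\subseteq\{L_{b,n}\le\theta\}$ be an event in $\Omega$. Then
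\[
\E\Big[\,\|(\M_b-\M_a)(A\cap\cdot)\|_{\TT_n}\ \Big|\ \FF_a\Big]\le\sqrt{\frac\theta{a+t}}.
\]
\end{lemma}

\begin{proof}
Let $a<k\le b$. By \eqref{Eq:Dom}, $\xi_k(A\cap\cdot)$ has a density $g_k\le\theta$ with respect to $\bP$ on $\TT_n$. It can be chosen jointly measurable, since $\TT_n$ is countably generated. As $\bE g_k\le1$, we have $\bE g_k^2\le\theta$. By \eqref{Eq:Incr}, the norm in question is $\bE|g|$, where
\[
g:=\sum_{k=a+1}^b\frac{g_k-\E[g_k\mid\FF_{k-1}]}{k+t}.
\]
Orthogonality and Fubini's theorem give $\E[\bE g^2\mid\FF_a]\le\theta/(a+t)$. Apply the Cauchy--Schwarz inequality.
\end{proof}

Fix an integer $q\ge1$, and put
\[
n_i:=\lceil2^{i/q}\rceil,\qquad a_i:=\lfloor n_i/i^{16}\rfloor-1.
\]
From now on constants may also depend on $q$. We take $m\ge1$ so large that, for $i\ge m$, both sequences increase strictly and $a_i\ge i$. The next lemma says that the clock cannot tell these two sequences apart.

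\begin{lemma}\label{Lem:Clock}
As $m\to\infty$, $\gamma_m:=\|\LL((\tau_{n_i})_{i\ge m})-\LL((\tau_{a_i})_{i\ge m})\|\to0$.
\end{lemma}

\begin{proof}
Write $I_j=\min(\Pi_j,1)$, where the $\Pi_j$ are independent Poisson variables with means $\log\frac{j+t}{j-1+t}$. With probability $1-O(1/m)$ we have $I_j=\Pi_j$ for all $j>m$. So we may replace $\tau_k$ by $\tau_m+\sum_{m<j\le k}\Pi_j$ for $k\ge m$. The first sequence is then $\tau_m$ plus the partial sums of independent Poisson variables with means
\[
u_m=\log\frac{n_m+t}{m+t},\qquad u_i=\log\frac{n_i+t}{n_{i-1}+t}\quad(i>m).
\]
The second has the same form, with means $u_i'$ defined from $(a_i)$. We have $u_m\asymp m$ and $u_m-u_m'=O(\log m)$. For $i>m$ we have $u_i\asymp1$ and $u_i-u_i'=O(1/i)$. The Hellinger affinity of the two product laws is therefore
\[
\exp\Big(-\frac12\sum_{i\ge m}\big(\sqrt{u_i}-\sqrt{u_i'}\big)^2\Big)\ge\exp\Big(-\frac{C\log^2(m+1)}m\Big).
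\]
This tends to $1$, so their total variation distance tends to $0$.
\end{proof}

\subsection{Sufficiency of Condition (I)}

\begin{proof}[Proof that (d) implies (a)]
Put $\theta_i:=n_i/i^{12}$ and
\[
\sigma_i:=\sup\{j\ge i:L_{n_i,n_j}>\theta_i\},\qquad\sup\emptyset:=0.
\]
Thus $\sigma_i$ is the last stage at which the chain remembers too much about stage $i$. It may be infinite. For $m\le r\le j$ define
\begin{gather*}
\Sigma_r:=\sup\{\sigma_i:i\ge m,\ \tau_{n_i}\le\tau_{n_r}\},\qquad G_j:=\{\Sigma_j<j\},\\
B_{r,j}:=\{\sigma_i<j\text{ for all }i\text{ with }\tau_{n_r}<\tau_{n_i}\le\tau_{n_j}\}.
\end{gather*}
Note that $\Sigma_r$ and $G_j$ depend on $m$. On the event $\{\tau_{n_i}>\tau_{n_r}\}\in\TT_{n_r}$, the variable $V_{n_i}$ is a function of $\vartheta_{n_r}$, and hence so is $\sigma_i$. Therefore
\begin{equation}\label{Eq:Split}
G_j=\{\Sigma_r<j\}\cap B_{r,j},\qquad B_{r,j}\in\TT_{n_r}.
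\end{equation}

\medskip\noindent
\emph{Step 1: the events $G_j$ are likely.} We show that
\begin{equation}\label{Eq:Eta}
\eta_m:=\limsup_{j\to\infty}\bP(G_j^c)\longrightarrow0\qquad(m\to\infty).
\end{equation}

Let $m\le i\le j$. For fixed $x$, let $C_x\in\TT_{n_j}$ be the event that $\ell_{n_i,n_k}(x,Y_{n_k})>\theta_i$ for some $k\ge j$. Restrict $k$ to a finite range $[j,J]$ and split the event according to the largest such $k$. The $k$-th piece lies in $\TT_{n_k}$. By \eqref{Eq:L2}, its probability is at most $1/\theta_i$ times its conditional probability given $V_{n_i}=x$. Summing over $k$ and letting $J\to\infty$ gives $\bP(C_x)\le1/\theta_i$. By \eqref{Eq:L1},
\begin{equation}\label{Eq:Last}
\bP\big(\sigma_i\ge j,\ L_{n_i,n_j}\le\theta_i/i^2\big)\le i^{-2}.
\end{equation}

Next fix $j$, and let $N_i(x):=\{y:\ell_{n_i,n_j}(x,y)>\theta_i/i^2\}$. By Markov's inequality, $\pi_{n_j}(N_i(x))\le i^{14}/n_i$ for every $x$. Since the clock is independent of $X$, Lemma \ref{Lem:Clock} gives
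\begin{equation}\label{Eq:Swap}
\bP\big(\exists i\in[m,j]:L_{n_i,n_j}>\theta_i/i^2\big)\le\gamma_m+\bP\big(\exists i\in[m,j]:Y_{a_j}\in N_i(V_{a_i})\big).
\end{equation}
Choose $S_*\subseteq S$ so that $\pi_{a_j}\le2\pi_{n_j}$ on $S_*$ and $\pi_{a_j}\ge2\pi_{n_j}$ off $S_*$. Then $\pi_{a_j}(S_*^c)\le\|\pi_{a_j}-\pi_{n_j}\|\le\gamma_m$. On $\{L^*_{a_j}\le K\}$ we have $L_{a_i,a_j}\le Kn_i/i^{16}$. So, by \eqref{Eq:L1},
\[
\bP\big(Y_{a_j}\in N_i(V_{a_i})\cap S_*,\ L^*_{a_j}\le K\big)\le\frac{Kn_i}{i^{16}}\cdot\frac{2i^{14}}{n_i}=\frac{2K}{i^2}.
\]
Together with \eqref{Eq:Last} and \eqref{Eq:Swap}, this yields
\[
\limsup_{j\to\infty}\bP\big(\exists i\in[m,j]:\sigma_i\ge j\big)\le2\gamma_m+\limsup_{n\to\infty}\bP(L_n^*>K)+\sum_{i\ge m}\frac{2K+1}{i^2}.
\]
Let $m\to\infty$ and then $K\to\infty$. By {\bf (I)}, the left side tends to $0$ as $m\to\infty$. In particular $\bP(\sigma_j\ge j)\to0$.

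It remains to treat the indices $i>j$ in the definition of $G_j$. For these, $\sigma_i\ge j$ implies $\sigma_i\ge i$. Also $\bP(\tau_{n_i}=\tau_{n_j})=(n_j+t)/(n_i+t)$. So they contribute at most
\[
\sum_{k\ge1}\min\big\{C2^{-k/q},\ \bP(\sigma_{j+k}\ge j+k)\big\}
\]
to $\bP(G_j^c)$. This tends to $0$ as $j\to\infty$, which proves \eqref{Eq:Eta}.

\medskip\noindent
\emph{Step 2: a maximal inequality.} Put $\D_i:=\M_{n_{i+1}}-\M_{n_i}$. We show that
\begin{equation}\label{Eq:Max}
\E\,\sup_{j>i}\|\D_i(G_j\cap\cdot)\|_{\TT_{n_j}}\le Ci^{-2},\qquad i\ge m,
\end{equation}
with $C$ independent of $m$.

Condition on $\FF_{n_i}$, so that $\M_{n_i}$ is fixed. Let $(A_j)$ be an increasing family of events indexed by an interval of integers. The level sets of $j\mapsto\lfloor i^2\M_{n_i}(A_j)\rfloor$ cut this interval into at most $i^2+1$ intervals $J$. For each of them, the \emph{gap} $\bigcup_{j\in J}A_j\setminus A_{\min J}$ has $\M_{n_i}$-measure at most $i^{-2}$.

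Apply this first to the family $\{\sigma_{i+1}<j\}$, $j>i$. Let $J$ be one of the resulting intervals, with minimum $r$. Apply it again to the family $\{\Sigma_r<j\}$, $j\in J$. Let $J'\subseteq J$ be one of the new intervals, with minimum $s$. There are at most $(i^2+1)^2$ pairs $(J,J')$. For each pair, let $E$ be the union of the two gaps, and put
\[
A:=\{\sigma_{i+1}<r\}\cap\{\Sigma_r<s\}.
\]
Since $r\ge i+1$, we have $A\subseteq\{L_{n_{i+1},n_r}\le\theta_{i+1}\}$ and $\sigma_{i+1}\le\Sigma_r$. By \eqref{Eq:Split}, for every $j\in J'$,
\[
A\cap B_{r,j}\subseteq G_j\subseteq(A\cap B_{r,j})\cup E.
\]
If $F$ is $\TT_{n_j}$-measurable, then $F\bone_{B_{r,j}}$ is $\TT_{n_r}$-measurable. Hence, for every $j\in J'$,
\begin{align*}
\|\D_i(G_j\cap\cdot)\|_{\TT_{n_j}}&\le\|\D_i(A\cap\cdot)\|_{\TT_{n_r}}+\M_{n_i}(E)+\M_{n_{i+1}}(E)\\
&\le\|\D_i(A\cap\cdot)\|_{\TT_{n_r}}+|\D_i(E)|+4i^{-2}.
\end{align*}
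The right side does not depend on $j\in J'$. The triple $(r,A,E)$ is an $\FF_{n_i}$-measurable choice from a countable family, so Lemma \ref{Lem:Noise} and \eqref{Eq:Var} apply to it. Bound the maximum over pairs of the first two terms by their sum. The left side of \eqref{Eq:Max} is then at most
\[
4i^{-2}+(i^2+1)^2\,\frac{\sqrt{\theta_{i+1}}+1}{\sqrt{n_i+t}}\le4i^{-2}+Ci^4\cdot i^{-6}.
\]
This proves \eqref{Eq:Max}.

Let $\Psi_m$ be the sum over $i\ge m$ of the suprema in \eqref{Eq:Max}, so that $\E\Psi_m\le C/m$. For $m\le k\le j$ we have $\|(\M_{n_k}-\M_{n_m})(G_j\cap\cdot)\|_{\TT_{n_j}}\le\Psi_m$. Both measures have mass one, so $\M_{n_k}(G_j^c)\le\M_{n_m}(G_j^c)+\Psi_m$. Therefore
\begin{equation}\label{Eq:Key}
\|\M_{n_k}-\M_{n_m}\|_{\TT_{n_j}}\le2\Psi_m+2\M_{n_m}(G_j^c),\qquad m\le k\le j.
\end{equation}

\medskip\noindent
\emph{Step 3: construction of $H$.} For $n\ge k$, the absolutely continuous part of $\M_k$ with respect to $\bP$ on $\TT_n$ has density $D_{k,n}(Y_n)$, with $D_{k,n}$ as in \eqref{Eq:D}. By reverse martingale convergence under $(\M_k+\bP)/2$, the absolutely continuous part on $\TT$ has density
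\[
\varphi_k:=\limsup_{n\to\infty}D_{k,n}(Y_n).
\]
This function is jointly measurable, and it is $\TT$-measurable for each realization of the urn. By \eqref{Eq:Dom}, the singular part on $\TT$ has mass at most $\M_k(L_{k,n}>\theta)$, for all $n\ge k$ and all $\theta$. The mean of this bound is $\bP(L_{k,n}>\theta)$, which can be made arbitrarily small by {\bf (I)}. So a.s.\ $\M_k=\varphi_k\bP$ on $\TT$.

Take expectations in \eqref{Eq:Key} and let $j\to\infty$. This gives
\[
\E\,\bE|\varphi_{n_k}-\varphi_{n_m}|\le2C/m+2\eta_m,\qquad k\ge m.
\]
So $\varphi_{n_m}$ converges in $L^1(\mathbb P\otimes\bP)$ to some $\varphi$. Since $n_{qi}=2^i$, the limit does not depend on $q$. We take $\varphi$ to be the upper limit of an a.e.\ convergent subsequence of $(\varphi_{2^i})$, so that it too is $\TT$-measurable for each realization. Put
\[
\Q:=\varphi\bP,\qquad H(x):=\bE_x\varphi,\qquad\rho_m:=\|\M_{n_m}-\Q\|_{\TT}.
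\]
Then $\E\rho_m\to0$, and $\pi_0H=\bE\varphi=1$ a.s. Apply Lemma \ref{Lem:Tail} to $\min(\varphi,K)$ and let $K\to\infty$. It follows that $H$ is a quasi-bounded harmonic function, and that $Y_n$ has law $H\pi_n$ under $\Q$.

\medskip\noindent
\emph{Step 4: almost sure convergence.} By \eqref{Eq:Split}, for $m\le r\le j$,
\[
\M_{n_m}(G_j^c)\le\M_{n_m}(\Sigma_r\ge j)+\Q(G_j^c)+\|\M_{n_m}-\Q\|_{\TT_{n_r}}.
\]
Put $O_m:=\bigcup_{r\ge m}\{\Sigma_r=\infty\}$ and $\kappa_m:=\sup\{\Q(B):\bP(B)\le\eta_m+1/m\}$. Letting $j\to\infty$ and then $r\to\infty$, we get
\[
\limsup_{j\to\infty}\M_{n_m}(G_j^c)\le\M_{n_m}(O_m)+\kappa_m+\rho_m.
\]
Now $\|\mu_{n_j}-H\pi_{n_j}\|\le\|\M_{n_j}-\Q\|_{\TT_{n_j}}$. So \eqref{Eq:Key} with $k=j$ gives
\begin{equation}\label{Eq:Final}
\limsup_{j\to\infty}\|\mu_{n_j}-H\pi_{n_j}\|\le2\Psi_m+2\M_{n_m}(O_m)+2\kappa_m+3\rho_m.
\end{equation}
Since $\Sigma_r$ increases with $r$, we have $O_m\subseteq\liminf_jG_j^c$. By Fatou's lemma, $\E\M_{n_m}(O_m)=\bP(O_m)\le\eta_m$. Since $\Q\ll\bP$, we have $\kappa_m\to0$ a.s. Thus the right side of \eqref{Eq:Final} tends to $0$ in probability as $m\to\infty$. The left side does not depend on $m$, so it vanishes a.s.

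Finally let $n_j\le n\le n_{j+1}$, and put $\beta:=(n_j+t)/(n+t)$. Then $\mu_n\ge\beta\mu_{n_j}$ and $H\pi_n\ge\beta H\pi_{n_j}$. As $\mu_k$ and $H\pi_k$ are probability measures for every $k$,
\[
\|\mu_n-H\pi_n\|\le\|\mu_{n_j}-H\pi_{n_j}\|+2(1-\beta).
\]
So $\limsup_n\|\mu_n-H\pi_n\|\le2(1-2^{-1/q})$ a.s. Since $H$ does not depend on $q$, letting $q\to\infty$ proves (a).
\end{proof}

\subsection{Consequences}

\begin{cor}\label{Cor:Mean}
The following are equivalent.
\begin{itemize}
\item[(a)] $\|U_n-\E U_n\|/n\to0$ almost surely.
\item[(b)] $\|U_n-\E U_n\|/n\to0$ in probability.
\item[(c)] Condition {\bf (I)} holds, and every bounded harmonic function is constant a.e.
\end{itemize}
\end{cor}

\begin{proof}
Under (c), the function $H$ of Theorem \ref{Thm:Strong} is constant a.e., hence equal to $1$ a.e. This gives (a), and (a) gives (b). Under (b), Theorem \ref{Thm:Strong} with $H=1$ gives {\bf (I)}. If $h$ is bounded and harmonic, the bounded martingale $\mu_nh$ converges to $\pi_0h$, so it is constant. Then $h(Z_n)=U_{n+1}h-U_nh=\pi_0h$ a.s.\ for all $n$, so $h$ is constant a.e.
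\end{proof}

\begin{cor}\label{Cor:AS}
Under {\bf (I)}, for any maps $\Theta_n$, convergence of $\mu_n^{\mathrm{cs}}$ in probability implies its almost sure convergence in $\PP(S')$.
\end{cor}

\begin{proof}
Keep $g$, $f_n$ and $h$ from the proof of Theorem \ref{Thm:Weak}. Fix a realization for which \eqref{Eq:TV} holds, so that $\mu_nf_n=\bE[H(Y_n)f_n(Y_n)]+o(1)$. By \eqref{Eq:UI}, $H(Y_n)$ is a uniformly integrable $\bP$-martingale. Hence $\sup_{n\ge m}\bE|H(Y_n)-H(Y_m)|\to0$ as $m\to\infty$. For fixed $m$, the bounded functions $Q_{m,n}f_n$ tend to $h$ in $\pi_m$-measure, so
\[
\bE[H(Y_m)f_n(Y_n)]=\pi_m(H\cdot Q_{m,n}f_n)\longrightarrow\pi_m(Hh).
\]
Thus $\mu_nf_n$ converges a.s., and its limit must be $\Xi g$. Let $g$ run through a countable convergence determining class.
\end{proof}

\section{Applications}\label{Sec:App}

\subsection{$S$ is Countable and $R$ is Arbitrary}
Let $S$ be countable and discrete. Let $(C_i)$ be the positive recurrent classes of $R$, and let $\nu_i$ be the stationary law on $C_i$. No irreducibility or aperiodicity is assumed.

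\begin{theorem}\label{Thm:Countable}
The sequence $\mu_n$ converges in probability in $\PP(S)$ if and only if $X$ enters $\bigcup_iC_i$ with probability one. In that case, almost surely and in total variation,
\[
\mu_n\longrightarrow\sum_i\M(X\text{ enters }C_i)\,\nu_i.
\]
\end{theorem}

\noindent{\bf Remark:}
For irreducible $R$ this is the conjecture of \cite{BT, BJT}. For block diagonal $R$ it makes \cite[Theorem 4.2]{BT} almost sure.

\begin{proof}
If $y$ is not positive recurrent, then $R^k(x,y)\to0$. If $y\in C_i$ has period $d$, then $R^k(x,y)$ converges along each residue class modulo $d$, and the average of the $d$ limits is $\bP_x(X\text{ enters }C_i)\,\nu_i(y)$. By \eqref{Eq:Shift}, $\tau_n$ is asymptotically uniform modulo $d$. Hence, pointwise on $S$,
\[
Q_{0,n}(x,\cdot)\longrightarrow\sum_i\bP_x(X\text{ enters }C_i)\,\nu_i.
\]
The limit has mass one for a.e.\ $x$ exactly under the stated condition. Theorem \ref{Thm:Weak}, with $\Theta_n$ the identity, gives the equivalence and the form of the limit.

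Suppose that the condition holds, so that $(\pi_n)$ is tight. The quantity $\E(\mu_n(y)-K\pi_n(y))^+$ is at most $\pi_n(y)$, and it vanishes if $\pi_n(y)\ge1/K$. So for every finite $A\subseteq S$,
\[
\E\|(\mu_n-K\pi_n)^+\|\le\pi_n(A^c)+|A|/K.
\]
This gives (c) of Theorem \ref{Thm:Strong}, and Corollary \ref{Cor:AS} applies. On a countable set, weak convergence is convergence in total variation.
\end{proof}

\subsection{Chains That Spread Slowly}

\begin{theorem}\label{Thm:Slow}
Let $S$ be countable. Suppose that there are $c\in(0,1)$ and sets $S_j\subseteq S$ with $|S_j|=O(e^{cj})$ such that a.s.\ $X_j\in S_j$ for all large $j$. Then {\bf (I)} holds. The statement fails for every $c>1$.
\end{theorem}

\begin{proof}
Put $e_k(x):=(k+t)\bP(V_k=x)$. Then $e_k(\Delta)=t$. For $x\in S$ we have $\bP(I_k=1,V_k=x)=\pi_{k-1}(x)/(k+t)$, and so by induction $e_k(x)=\sum_{j<k}\pi_j(x)$. Since $\pi_n\ge\bP(V_k=x)RQ_{k,n}(x,\cdot)$, we have $L_{k,n}\le(k+t)/e_k(V_k)$ a.s. It is therefore enough to show that a.s.\ $e_k(V_k)>1$ for all large $k$.

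Fix $c'\in(c,1)$. Let $T_i$ be the union of the $S_j$ with $cj\le c'\log2^{i+1}$, so that $|T_i|=O(2^{c'i})$. Since $\tau_k/\log k\to1$ a.s., we have a.s.\ $V_k\in T_i$ for all large $i$ and all $k\in[2^i,2^{i+1})$. The probability that some $k$ in this range has $I_k=1$, $V_k\in T_i$ and $e_k(V_k)\le1$ is at most
\[
2^{-i}\sum_{x\in T_i}\sum_{k\ge1}\pi_{k-1}(x)\bone\{e_k(x)\le1\}\le2^{-i}|T_i|.
\]
This is summable. So a.s.\ $e_k(V_k)>1$ for all large $k$ with $I_k=1$. Between such times $V_k$ is constant and $e_k$ increases, which proves {\bf (I)}.

For the last claim, let $S$ be the set of finite words over a finite alphabet. Start from the empty word, and let $R$ append an independent letter whose law has entropy $h\in(1,c)$. Let $p(y)$ be the product of the probabilities of the letters of $y$. By the law of large numbers, the hypothesis holds with $S_j$ the set of words of length $j$ with $p(y)\ge e^{-cj}$. Take $h'\in(1,h)$, and let $A$ be the set of words in the support of $\mu_n$ with $p(y)\le n^{-h'}$. Then $|A|=O(n)$ and $\pi_n(y)\le p(y)$, so $\pi_n(A)=O(n^{1-h'})$. But $\E\mu_n(A)=\bP(p(Y_n)\le n^{-h'})\to1$. So (c) of Theorem \ref{Thm:Strong} fails.
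\end{proof}

\noindent{\bf Remark:}
A related entropy transition, for branching random walks on groups, is studied in \cite{BKKS}.

\medskip
Theorem \ref{Thm:Slow} applies to every chain on $\Z^d$ with $\log^+|X_j|=o(j)$ a.s., whether or not it is translation invariant. For example, let $X$ be the nearest neighbor chain on $\Z$ that steps away from $0$ with probability $p\in(1/2,1)$, and leaves $0$ symmetrically. Then $X_j/j\to\pm(2p-1)$. The law of the sign depends on $X_0$, so (A) fails for this scaling. With $\Theta_n(x)=x/\log n$, Theorem \ref{Thm:Weak} and Corollary \ref{Cor:AS} give
\[
\mu_n^{\mathrm{cs}}\longrightarrow\beta\,\delta_{2p-1}+(1-\beta)\,\delta_{1-2p}\quad\text{a.s.},
\]
where $\beta=\M(X_j\to+\infty)$ is a non-constant random variable.

\section{Conclusion}
For balanced urns, both weak convergence in probability after rescaling and the almost sure asymptotics \eqref{Eq:TV} are characterized by the associated Markov chain. We have not characterized almost sure \emph{weak} convergence for one fixed scaling. Condition {\bf (I)} upgrades every such limit from probability to almost sure, but it is not necessary for this. For instance, it fails for the urn of \cite{BM} with a diffuse initial measure, which converges almost surely.

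\begin{thebibliography}{99}

\bibitem{BJT} A. Bandyopadhyay, S. Janson and D. Thacker. Strong convergence of infinite color balanced urns under uniform ergodicity. \emph{J. Appl. Probab.} 57 (2020). arXiv:1904.06144.

\bibitem{BT} A. Bandyopadhyay and D. Thacker. A new approach to P\'olya urn schemes and its infinite color generalization. \emph{Ann. Appl. Probab.} 32 (2022). Numbering follows the 2016 preprint arXiv:1606.05317.

\bibitem{BPR} P. Berti, L. Pratelli and P. Rigo. Almost sure weak convergence of random probability measures. \emph{Stochastics} 78 (2006).

\bibitem{BM} D. Blackwell and J. B. MacQueen. Ferguson distributions via P\'olya urn schemes. \emph{Ann. Statist.} 1 (1973).

\bibitem{BR} A. Blanc-Renaudie. A.s.\ convergence for infinite colour P\'olya urns associated with stable random walks. arXiv:2304.04542.

\bibitem{BKKS} J. Brieussel, R. Kaiser, M. Kl\"otzer and E. Sava-Huss. Phase transition for the asymptotic entropy of branching random walks on groups. arXiv:2607.20097.

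\bibitem{CH} E. Candellero and T. Hutchcroft. On the boundary at infinity for branching random walk. arXiv:2205.15287.

\bibitem{De} Y. Derriennic. Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires. \emph{Ann. Inst. H. Poincar\'e B} 12 (1976).

\bibitem{EGW} S. N. Evans, R. Gr\"ubel and A. Wakolbinger. Trickle-down processes and their boundaries. \emph{Electron. J. Probab.} 17 (2012).

\bibitem{GM} R. Gr\"ubel and I. Michailow. Random recursive trees: a boundary theory approach. \emph{Electron. J. Probab.} 20 (2015).

\bibitem{HV} T. S. Han and S. Verd\'u. Approximation theory of output statistics. \emph{IEEE Trans. Inform. Theory} 39 (1993).

\bibitem{Ja} S. Janson. A.s.\ convergence for infinite colour P\'olya urns associated with random walks. \emph{Ark. Mat.} 59 (2021). arXiv:1803.04207.

\bibitem{JMV} S. Janson, C. Mailler and D. Villemonais. Fluctuations of balanced urns with infinitely many colours. arXiv:2111.13571.

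\bibitem{KP} J.-P. Kahane and J. Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22 (1976).

\bibitem{KW} V. A. Kaimanovich and W. Woess. Limit distributions of branching Markov chains. arXiv:2205.13615.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995).

\bibitem{MM} C. Mailler and J.-F. Marckert. Measure-valued P\'olya urn processes. \emph{Electron. J. Probab.} 22 (2017). arXiv:1610.09057.

\bibitem{MV} C. Mailler and D. Villemonais. Stochastic approximation on non-compact measure spaces and application to measure-valued P\'olya processes. \emph{Ann. Appl. Probab.} 30 (2020). arXiv:1809.01461.

\end{thebibliography}

\end{document}
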